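\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Sub-Packetization of Minimum Storage Regenerating Codes with Nonlinear Encoding and Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum storage regenerating (MSR) codes with $k$ information nodes and $r\geq 2$ parity nodes are studied over arbitrary finite alphabets, with arbitrary encoding and repair functions.
The known exponential lower bound on their sub-packetization assumes that both the code and its repair are linear.
It is shown that neither assumption is needed: the alphabet size of every MSR code has at least $e^{(k-5)/(16r)}$ prime factors, counted with multiplicity, so that each node stores at least this many bits.
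Together with known constructions, this shows that the least node size of an MSR code is $2^{\Theta(k)}$ bits for every fixed $r$.
The bound is also extended to repair from fewer than all surviving nodes.
\end{abstract}

\section{Introduction}

A distributed storage system that uses an $(n,k)$ maximum distance separable (MDS) code survives the loss of any $r=n-k$ nodes.
Its most frequent task, however, is to replace a single node.
Dimakis \emph{et al.} showed that the $n-1$ surviving nodes must then send, on average, at least a fraction $1/r$ of what they store \cite{Dimakis:10}.
MDS codes that meet this cut-set bound are called \emph{minimum storage regenerating} (MSR) codes.
Meeting the bound is an interference alignment problem: the contribution of the lost node has to fill the signals sent by the parity nodes, while the contribution of every other node has to be aligned \cite{Shah:12,Cadambe:13}.

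At rates up to about one half, MSR codes with few symbols per node are known \cite{Rashmi:11}.
At high rates, all constructions divide each node into a very large number of symbols, called the \emph{sub-packetization} \cite{Tamo:13,Wang:12,Ye:17,Sasidharan:16}.
For instance, the codes in \cite{Ye:17,Sasidharan:16} have sub-packetization $r^{\lceil n/r\rceil}$.

A series of converse results explains this growth for linear codes.
Tamo, Wang, and Bruck reduced the problem to one on invariant subspaces, and obtained an exponential bound when the helpers send uncoded symbols \cite{Tamo:14}, see also \cite{Balaji:18}.
For general linear repair, Goparaju, Tamo, and Calderbank proved the bound $2^{\Omega(\sqrt{k/r})}$ \cite{Goparaju:14}, and Alrabiah and Guruswami improved it to $e^{(k-1)(r-1)/(2r^2)}$ \cite{Alrabiah:21}.
Linear repair is also the setting of the bounds for scalar codes in \cite{Tamo:17,Fang:26} and of the recent bandwidth bounds in \cite{Liu:26,Zhang:26}.

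These results leave open whether the exponential cost is caused by optimal repair or only by linearity.
The distinction matters in related problems.
Linear codes do not achieve the capacity of every network \cite{Dougherty:05}, and Con and Tamo showed that nonlinear repair can approach the cut-set bound with a single prime-field symbol per node, where linear repair saves nothing \cite{Con:22}.
Moreover, the proofs in \cite{Goparaju:14,Alrabiah:21} rest on the fact that the linear maps of an $\ell$-dimensional space form a space of dimension only $\ell^2$.
An arbitrary map of the node alphabet takes exponentially more symbols to describe, so this count does not carry over.
To our knowledge, it has not been excluded that nonlinear MSR codes with two parities store only $\operatorname{poly}(k)$ bits per node.

One of our tools comes from the converse of Yang, Jeon, and Kim for blind interference alignment with reconfigurable antennas \cite{Yang:14}.
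They treat the interference dimension $\rank((\mathbf{I}\otimes\mathbf{G})\mathbf{V})$ as a submodular function of the rows of $\mathbf{G}$, exchange rows that are statistically equivalent, and add up the resulting increments along a weighted chain.
We use the same rank function, with $\mathbf{V}$ listing the linear maps that keep a given set of repairs aligned.
Their exchange has an analogue for storage nodes: once a random node has been added to a random set, it is statistically equivalent to the other members of the set.

In this paper, we prove that \emph{exponential sub-packetization is necessary for all MSR codes with a fixed number of parities}.
The proof has two new steps.
1) We show that a sufficiently large set of optimal repairs forces a part of each node to behave linearly, even though no algebraic structure is assumed.
2) This part may be tiny and may be invisible to the remaining repairs. We show that it then has to grow geometrically as more repairs are taken into account.

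Several tools are borrowed.
The reduction in Lemma \ref{lem:reduction} and the estimate in Lemma \ref{lem:connected} are nonlinear versions of arguments in \cite{Tamo:14}, and the spaces of maps in Lemma \ref{lem:rank} are those of \cite{Alrabiah:21}.
The first step combines maximal slopes in the sense of Harder and Narasimhan \cite{Harder:75} with the absorbing operations of commutator theory \cite{Freese:87,Aichinger:10}.
The second uses the monotonicity of optimizers on lattices \cite{Topkis:78} and resembles leave-one-out arguments in learning theory \cite{Bousquet:02}.

Section \ref{sec:model} describes the storage model, and Section \ref{sec:main} defines sub-packetization for general alphabets and states the results.
The converse is proved in Section \ref{sec:converse}, and the upper bound is recalled in Section \ref{sec:achievability}.
Section \ref{sec:conclusion} closes with what remains open.

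\section{System Model}\label{sec:model}

\subsection{Notation}
We write $[m]=\{1,\cdots,m\}$, and $\F_p$ is the field of prime order $p$.
For a nonempty finite set $Y$, $\len(Y)$ is the number of prime factors of $|Y|$, counted with multiplicity.

A \emph{loop} is a set with a multiplication that has a two-sided identity $e$ and whose translations $y\mapsto xy$ and $y\mapsto yx$ are all bijective.
Associativity is not required, and all loops in this paper are finite.
We write $x/y$ for the unique $z$ with $zy=x$.
A \emph{congruence} is an equivalence relation that is compatible with multiplication.
It is then compatible with division, since the inverse of a translation is a fixed power of that translation.
The class of $e$ under a congruence is called a \emph{normal subloop}.
We use the following standard facts, see \cite{Bruck:58}.
\begin{itemize}
\item A normal subloop $N$ of $Y$ determines its congruence: $x\equiv y \pmod N$ if and only if $x/y\in N$. All classes have $|N|$ elements and they form a loop $Y/N$. Hence $\len(Y)=\len(N)+\len(Y/N)$.
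\item Intersections of normal subloops are normal. The equivalence relation generated by the congruences of $N$ and $K$ is a congruence, whose normal subloop is denoted by $NK$.
\item The homomorphism and isomorphism theorems hold as for groups. In particular, kernels are normal, a surjective homomorphism maps normal subloops to normal subloops, and $NK/K\cong N/(N\cap K)$.
\item The elements that commute and associate with all elements form an abelian group, the \emph{center}. Every subgroup of the center is a normal subloop.
\end{itemize}

\subsection{MSR Codes over Arbitrary Alphabets}
Let $\Sigma$ be a finite set with $|\Sigma|\geq 2$.
An $(n,k)$ \emph{MDS code} is a set $\mathcal{C}\subseteq\Sigma^n$ whose projection onto any $k$ coordinates is a bijection onto $\Sigma^k$.
Node $j$ stores the coordinate $c_j$ of a codeword $c$.
We assume throughout that $r=n-k\geq 2$.

Node $i$ is \emph{optimally repairable} if there are a set $\Gamma$ with
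\begin{align}
|\Gamma|^r=|\Sigma| \label{eq:cutset}
\end{align}
and maps $f_{ij}:\Sigma\to\Gamma$, $j\neq i$, such that the \emph{helper symbols} $(f_{ij}(c_j))_{j\neq i}$ determine $c_i$ for every $c\in\mathcal{C}$.
Condition \eqref{eq:cutset} is the case of equality in the cut-set bound.
As in \cite{Alrabiah:21}, we call $\mathcal{C}$ an \emph{MSR code} if the nodes $1,\cdots,k$ are optimally repairable.
A lower bound under this definition also holds when all $n$ nodes have to be optimally repairable.
No structure is assumed on $\Sigma$, $\mathcal{C}$, the maps $f_{ij}$, or the decoder.

\section{Sub-Packetization and Main Results}\label{sec:main}

\subsection{Sub-Packetization}
A nonlinear code has no preferred base field, so we count the symbols in the finest possible division of a node.

\begin{definition}
The \emph{sub-packetization} of a code over $\Sigma$ is $\ell=\len(\Sigma)$, and its \emph{node size} is $\log_2|\Sigma|$ bits.
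Their minima over all $(k+r,k)$ MSR codes are denoted by $\ell^*(k,r)$ and $b^*(k,r)$, respectively.
\end{definition}

For $\Sigma=\F_p^{\ell}$, this is the usual sub-packetization, whatever the size of $p$.
In general, $\ell\leq\log_2|\Sigma|$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
For all $k\geq 1$ and $r\geq 2$, with $n=k+r$,
\begin{align}
\exp\left(\frac{k-5}{16r}\right)\leq \ell^*(k,r)\leq r^{\lceil n/r\rceil} \label{eq:main}
\end{align}
and
\begin{align}
\ell^*(k,r)\leq b^*(k,r)\leq r^{\lceil n/r\rceil}\log_2(4n). \label{eq:bits}
\end{align}
In particular, for every fixed $r$, both $\ell^*(k,r)$ and $b^*(k,r)$ are $2^{\Theta(k)}$.
\end{theorem}
\begin{IEEEproof}
The new part is the lower bound in \eqref{eq:main}, which is proved in Section \ref{sec:converse}.
The upper bounds follow from \cite{Ye:17}, as explained in Section \ref{sec:achievability}.
\end{IEEEproof}

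\begin{example}
Let $r=2$.
Every MSR code has an alphabet with at least $2^{\exp((k-5)/32)}$ letters, while $(4n)^{2^{\lceil n/2\rceil}}$ letters suffice.
Hence the smallest alphabet is doubly exponential in $k$, with or without linearity.
\end{example}

\begin{example}
Suppose that a Reed--Solomon code over a field with $p^t$ elements meets the cut-set bound under some repair scheme, possibly nonlinear.
Theorem \ref{thm:main} gives $t\geq e^{(k-5)/(16r)}$ for every characteristic $p$.
\end{example}

The theorem also covers repair from fewer helpers.

\begin{corollary}\label{cor:d}
Let $k<d\leq n-1$.
Suppose that every node of an $(n,k)$ MDS code over $\Sigma$ can be recovered from any $d$ other nodes, each of which sends one of $|\Sigma|^{1/(d-k+1)}$ values.
Then
\begin{align*}
\len(\Sigma)\geq\exp\left(\frac{k-5}{16(d-k+1)}\right).
\end{align*}
\end{corollary}
\begin{IEEEproof}
The first $d+1$ nodes form an MSR code with $d-k+1\geq 2$ parities, to which Theorem \ref{thm:main} applies.
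\end{IEEEproof}

Two remarks relate Theorem \ref{thm:main} to earlier work.

\begin{remark}
The exponent in the lower bound has the same order $k/r$ as that of \cite{Alrabiah:21}.
The constant in \cite{Alrabiah:21} is better, but it is proved only for linear codes with linear repair.
When $r$ grows with $k$, the exponents on the two sides of \eqref{eq:main} differ by a factor of order $\log r$ for $k\geq r$, and we do not close this gap.
\end{remark}

\begin{remark}
The lower bound needs equality in \eqref{eq:cutset}.
The codes of \cite{Con:22} have $\ell=1$ and approach the cut-set bound as the prime grows.
The linear codes of \cite{Rawat:18} come within a factor $1+\epsilon$ of it with sub-packetization $O(\log n)$ for fixed $r$ and $\epsilon$.
\end{remark}

\section{Converse}\label{sec:converse}
This section proves the lower bound in \eqref{eq:main}.
The bound is trivial for $k\leq 5$.
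Fix an MSR code with $k\geq 6$, and put $m=k-2$ and $\ell=\len(\Sigma)$.
By \eqref{eq:cutset}, $\ell\geq r\geq 2$.

\subsection{Alignment Conditions and Key Lemmas}

The first lemma expresses the alignment conditions on a single copy of the alphabet.

\begin{lemma}\label{lem:reduction}
There are a loop structure on $\Sigma$, normal subloops $K_1,\cdots,K_m$, and permutations $\Phi_{ij}$ of $\Sigma$ with $\Phi_{ij}(e)=e$, for $i\in[m]$ and $j\in[r]$, that satisfy the following conditions.
\begin{itemize}
\item (Alignment) If $i'\in[m]\setminus\{i\}$ and $x\equiv y\pmod{K_{i'}}$, then $\Phi_{ij}(x)\equiv\Phi_{ij}(y)\pmod{K_{i'}}$.
\item (Separation) The map $x\mapsto(\Phi_{ij}(x)\bmod K_i)_{j\in[r]}$ is a bijection from $\Sigma$ onto $(\Sigma/K_i)^r$.
\end{itemize}
In particular, $\len(\Sigma/K_i)=\ell/r$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:reduction}.
\end{IEEEproof}

From now on, only this structure is used.
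The second lemma says that a few of the quotients $\Sigma/K_i$ already have no common part.

\begin{lemma}\label{lem:connected}
Let $J\subseteq[m]$ with $|J|>\log_r\ell$.
A function on $\Sigma$ that is constant on every class of $K_i$, for every $i\in J$, is constant.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:connected}.
\end{IEEEproof}

Next, we define the part of a node that is linear with respect to a set of repairs.
For $S\subseteq[m]$, let $\mathcal{A}_S$ be the set of all maps $a:\Sigma\to\Sigma$ with $a(e)=e$ that preserve congruence modulo $K_i$ for every $i\in S$.
This set contains the identity and is closed under composition.
For a prime $p$, let $\Hom(\Sigma,\F_p)$ be the $\F_p$-vector space of homomorphisms from the loop $\Sigma$ to the additive group of $\F_p$, and define its subspaces
\begin{align*}
T_{S,p}&=\{\chi:\Sigma\to\F_p \ :\ \chi\circ a\in\Hom(\Sigma,\F_p)\mbox{ for all }a\in\mathcal{A}_S\},\\
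H_{i,p}&=\{\chi\in\Hom(\Sigma,\F_p)\ :\ \chi\mbox{ is constant on every class of }K_i\}.
\end{align*}
Note that $T_{S,p}\subseteq T_{S',p}$ if $S\subseteq S'$.
Any $t$ linearly independent elements of $\Hom(\Sigma,\F_p)$ give a homomorphism onto $\F_p^t$, so that $p^t$ divides $|\Sigma|$.
Therefore,
\begin{align}
\sum_p\dim\Hom(\Sigma,\F_p)\leq\ell. \label{eq:homdim}
\end{align}

A general loop has no nonzero homomorphism to any $\F_p$.
The third lemma, which is the main step, shows that optimal repair produces such homomorphisms, and that the nodes in $S$ see their full share of them.
Appendix \ref{app:example} illustrates it on the smallest example.

\begin{lemma}\label{lem:core}
If $S\subseteq[m]$ and $|S|>r\log_r\ell$, then there are a prime $p$ and a nonzero subspace $U\subseteq T_{S,p}$ such that
\begin{align*}
\sum_{i\in S}\dim(U\cap H_{i,p})\geq\frac{|S|}{r}\dim U.
\end{align*}
\end{lemma}
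\begin{IEEEproof}
See Appendix \ref{app:core}.
\end{IEEEproof}

The fourth lemma will bound the share seen by the nodes outside $S$.
It is a statement of linear algebra.
In contrast with the setting of \cite{Alrabiah:21}, the subspaces may have different dimensions and their images need not span.

\begin{lemma}\label{lem:rank}
Let $U$ be a vector space of dimension $u\geq1$.
Let $H_1,\cdots,H_t$ be subspaces of $U$, and let $\phi_{ij}:U\to U$ be linear for $i\in[t]$ and $j\in[r]$.
Suppose that $\phi_{ij}(H_{i'})\subseteq H_{i'}$ for all $i'\neq i$, and that $(h_1,\cdots,h_r)\mapsto\sum_j\phi_{ij}(h_j)$ is injective on $H_i^r$ for every $i$.
Then
\begin{align*}
\sum_{i=1}^t\dim H_i\leq 2u\log_r u.
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

\subsection{Converse of Theorem \ref{thm:main}}
Put
\begin{align*}
q=\left\lfloor \frac{m}{4}\right\rfloor\geq\frac{k-5}{4},\qquad \lambda=\frac{q}{r},\qquad B=2\log_r\ell.
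\end{align*}
It suffices to prove that $\ln\ell\geq\lambda/4$.
Assume, to the contrary, that
\begin{align}
\ln\ell<\lambda/4. \label{eq:assume}
\end{align}
Since $\ell\geq 2$ and $r\geq 2$, this gives
\begin{align}
\lambda>1,\qquad \lambda>\log_r\ell,\qquad B<\frac{q}{2r\ln r}\leq\frac{q}{4\ln 2}. \label{eq:conseq}
\end{align}

{\bf Step 1} (A monotone family of subspaces):
For $S\subseteq[m]$, a prime $p$, and a subspace $U$ of $\Hom(\Sigma,\F_p)$, let
\begin{align*}
g_S(U)=\sum_{i\in S}\dim(U\cap H_{i,p})-\lambda\dim U.
\end{align*}
Since $(U+U')\cap H_{i,p}$ contains $(U\cap H_{i,p})+(U'\cap H_{i,p})$, we have
\begin{align}
g_S(U+U')+g_S(U\cap U')\geq g_S(U)+g_S(U'). \label{eq:super}
\end{align}
Hence the maximizers of $g_S$ among the subspaces of $T_{S,p}$ are closed under sums.
Let $U_{S,p}$ be the largest maximizer.

We claim that
\begin{align}
U_{S,p}\subseteq U_{S',p}\quad\mbox{if }S\subseteq S'. \label{eq:monotone}
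\end{align}
Indeed, for $U=U_{S,p}$ and $U'=U_{S',p}$,
\begin{align*}
g_{S'}(U+U')-g_{S'}(U')\geq g_{S'}(U)-g_{S'}(U\cap U')\geq g_S(U)-g_S(U\cap U')\geq 0.
\end{align*}
The first inequality is \eqref{eq:super}, the second holds because $g_{S'}-g_S$ is nondecreasing in the subspace, and the third holds because $U$ maximizes $g_S$.
As $U+U'\subseteq T_{S',p}$, it is a maximizer of $g_{S'}$, and so it equals $U'$.
This proves \eqref{eq:monotone}.

Define
\begin{align*}
u(S)=\sum_p\dim U_{S,p},\qquad h_i(S)=\sum_p\dim(U_{S,p}\cap H_{i,p}).
\end{align*}
By \eqref{eq:homdim}, $u(S)\leq\ell$.
For subspaces $U\subseteq U'$ and $H$, the quotient $(U'\cap H)/(U\cap H)$ embeds in $U'/U$.
Thus \eqref{eq:monotone} yields, for $i\notin S$,
\begin{align}
h_i(S\cup\{i\})-h_i(S)\leq u(S\cup\{i\})-u(S). \label{eq:increment}
\end{align}

{\bf Step 2} (Nodes inside $S$):
Since $g_S(U_{S,p})\geq g_S(\{0\})=0$,
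\begin{align}
\sum_{i\in S}h_i(S)\geq\lambda u(S). \label{eq:inside}
\end{align}
If $|S|=q$, then Lemma \ref{lem:core} applies by \eqref{eq:conseq}, and it gives a nonzero $U\subseteq T_{S,p}$ with $g_S(U)\geq 0$.
Then $\{0\}$ is not the largest maximizer, and so
\begin{align}
u(S)\geq 1\quad\mbox{if }|S|=q. \label{eq:seed}
\end{align}

{\bf Step 3} (Nodes outside $S$):
Let $i\in[m]\setminus S$.
By the alignment condition, $\Phi_{ij}\in\mathcal{A}_S$.
Therefore $\phi_{ij}:\chi\mapsto\chi\circ\Phi_{ij}$ is a linear map of $T_{S,p}$ into itself, and it is bijective because $\Phi_{ij}$ is a permutation.
By the alignment condition again, it maps $T_{S,p}\cap H_{i',p}$ into itself, and hence onto itself, for every $i'\neq i$.
It follows that $\phi_{ij}$ leaves $g_S$ unchanged, and so it maps the largest maximizer $U_{S,p}$ onto itself.

Suppose that $\chi_1,\cdots,\chi_r\in H_{i,p}$ and $\sum_j\chi_j\circ\Phi_{ij}=0$.
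By the separation condition, $\sum_j\chi_j(x_j)=0$ for all $x_1,\cdots,x_r\in\Sigma$.
Setting all but one of the $x_j$ equal to $e$ shows that every $\chi_j$ is zero.
Hence, whenever $U_{S,p}$ is nonzero, Lemma \ref{lem:rank} applies to it with the subspaces $U_{S,p}\cap H_{i,p}$, $i\in[m]\setminus S$.
Summing over $p$ and using $\dim U_{S,p}\leq\ell$, we obtain
\begin{align}
\sum_{i\in[m]\setminus S}h_i(S)\leq Bu(S). \label{eq:outside}
\end{align}

{\bf Step 4} (Exchange of equivalent nodes):
Let $u_s$ be the average of $u(S)$ over all $S\subseteq[m]$ of size $s$, and let $q\leq s<2q$.
Choose a uniformly random set $S$ of size $s$ and then a uniformly random node $i\in[m]\setminus S$.
The set $S\cup\{i\}$ is uniform among the sets of size $s+1$, and $i$ is uniform within it.
Consequently,
\begin{subequations}
\begin{align}
\frac{\lambda}{s+1}u_{s+1}&\leq\mathbb{E}\,h_i(S\cup\{i\})\label{eq:chain1}\\
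&\leq \mathbb{E}\,h_i(S)+u_{s+1}-u_s\label{eq:chain2}\\
&\leq \frac{B}{m-s}u_s+u_{s+1}-u_s,\label{eq:chain3}
\end{align}
\end{subequations}
where \eqref{eq:chain1}, \eqref{eq:chain2}, and \eqref{eq:chain3} use \eqref{eq:inside}, \eqref{eq:increment}, and \eqref{eq:outside}, in this order.
Equivalently,
\begin{align}
\left(1-\frac{\lambda}{s+1}\right)u_{s+1}\geq\left(1-\frac{B}{m-s}\right)u_s. \label{eq:recursion}
\end{align}

Since $\lambda>1$, Bernoulli's inequality gives $1-\frac{\lambda}{s+1}\leq(\frac{s}{s+1})^{\lambda}$.
Also $m-s\geq 4q-s>2q$, so that $\frac{B}{m-s}<\frac{1}{8\ln2}<\frac15$ by \eqref{eq:conseq}.
Using $1-z\geq e^{-5z/4}$ for $0\leq z\leq\frac15$, we turn \eqref{eq:recursion} into
\begin{align*}
u_{s+1}\geq\left(\frac{s+1}{s}\right)^{\lambda}\exp\left(-\frac{5B}{4(4q-s)}\right)u_s.
\end{align*}
Multiply these inequalities for $s=q,\cdots,2q-1$.
We have $u_q\geq1$ by \eqref{eq:seed}, $u_{2q}\leq\ell$, and $\sum_{t=2q+1}^{3q}\frac1t\leq\ln\frac32$.
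Hence
\begin{align*}
\ln\ell\geq\lambda\ln2-\frac54B\ln\frac32\geq\lambda\ln 2-\frac32\ln\ell,
\end{align*}
where the last step uses $B\leq2\ln\ell/\ln2$ and $\frac52\log_2\frac32<\frac32$.
Thus $\ln\ell\geq\frac{2\ln2}{5}\lambda>\frac{\lambda}{4}$, which contradicts \eqref{eq:assume}.
Therefore $\ln\ell\geq\frac{q}{4r}\geq\frac{k-5}{16r}$, as claimed in Theorem \ref{thm:main}.

\section{Achievability}\label{sec:achievability}
No new construction is needed.
Ye and Barg \cite{Ye:17} proved that over every finite field with at least $r\lceil n/r\rceil$ elements there is a linear $(n,n-r)$ MDS code with $r^{\lceil n/r\rceil}$ field symbols per node, all of whose nodes are optimally repairable.
Since $r\lceil n/r\rceil<2n$, Bertrand's postulate provides such a field of prime order less than $4n$.
The resulting code has sub-packetization $r^{\lceil n/r\rceil}$ and node size at most $r^{\lceil n/r\rceil}\log_2(4n)$ bits.
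Together with $\len(\Sigma)\leq\log_2|\Sigma|$, this gives the remaining inequalities in \eqref{eq:main} and \eqref{eq:bits}.

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that the exponential sub-packetization of high-rate MSR codes is a consequence of optimal repair itself.
It cannot be avoided by nonlinear encoding, nonlinear repair, or the choice of alphabet, and the least node size is $2^{\Theta(k)}$ bits for every fixed number of parities.
The constant in the exponent remains undetermined.
In particular, we do not know whether the lower bound for nonlinear codes can be raised to $r^{\Omega(k/r)}$ uniformly in $r$, or whether nonlinear codes can ever use a smaller alphabet than linear ones.

\appendices

\section{Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{lem:reduction}}\label{app:reduction}
We begin with two properties of an optimally repairable node $i$.
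Split the other $n-1$ nodes into any set $A$ of $k-1$ nodes and the set $A'$ of the remaining $r$ nodes.
\begin{itemize}
\item[(a)] Among the codewords with a given restriction to $A$, the map $c\mapsto(f_{ij}(c_j))_{j\in A'}$ is a bijection onto $\Gamma^r$.
\item[(b)] If two codewords $c$ and $c'$ agree at node $i$ and have the same helper symbols on $A$, then they have the same helper symbols on $A'$.
\end{itemize}
For (a), the restriction to $A$ and the helper symbols on $A'$ determine $c_i$, and hence determine $c$ by the MDS property.
So the map is injective, and both sets have $|\Sigma|$ elements.
For (b), use (a) to find a codeword $c''$ that agrees with $c'$ on $A$ and has the helper symbols of $c$ on $A'$.
All helper symbols of $c''$ and $c$ then coincide, so that $c''_i=c_i=c'_i$.
Thus $c''$ and $c'$ agree on $k$ nodes and are equal, which proves (b).

Fix a codeword $o$ and put $e=o_{k-1}$.
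For $i\in[m]$, write $x\equiv_i x'$ if $f_{i,k-1}(x)=f_{i,k-1}(x')$.
Let $c(x,y)$ be the codeword that agrees with $o$ on $[m]$ and has the values $x$ and $y$ at the nodes $k-1$ and $k$.
For $j\in[r]$, define
\begin{align*}
\tau_j(x)=c(x,o_k)_{k+j}.
\end{align*}
By the MDS property, $\tau_j$ is a permutation of $\Sigma$, and $\tau_j(e)=o_{k+j}$.
Applying (b) with $A=([m]\setminus\{i\})\cup\{k-1,k\}$ and with $A=([m]\setminus\{i\})\cup\{k,k+j\}$, we get
\begin{align}
x\equiv_i x'\iff f_{i,k+j}(\tau_j(x))=f_{i,k+j}(\tau_j(x')). \label{eq:transport}
\end{align}

We now construct the loop.
By the MDS property, there is a unique permutation $\sigma$ of $\Sigma$ with $c(e,\sigma(y))_{k+1}=\tau_1(y)$ for all $y$, and $\sigma(e)=o_k$.
Define
\begin{align*}
xy=\tau_1^{-1}\big(c(x,\sigma(y))_{k+1}\big).
\end{align*}
Then $ey=y$ and $xe=x$, and all translations are bijective by the MDS property.

Suppose that $x\equiv_ix'$ and $y\equiv_iy'$.
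By \eqref{eq:transport}, the codewords $c(e,\sigma(y))$ and $c(e,\sigma(y'))$ have the same helper symbols on $([m]\setminus\{i\})\cup\{k-1,k+1\}$.
So (b) gives $f_{ik}(\sigma(y))=f_{ik}(\sigma(y'))$.
Hence $c(x,\sigma(y))$ and $c(x',\sigma(y'))$ have the same helper symbols on $[k]\setminus\{i\}$, and by (b) also at node $k+1$.
By \eqref{eq:transport}, $xy\equiv_ix'y'$.
Thus $\equiv_i$ is a congruence, and we let $K_i$ be its normal subloop.

It remains to construct the permutations.
For $i\in[m]$, let $c^i(x)$ be the codeword that agrees with $o$ on $[k]\setminus\{i\}$ and has the value $\tau_1(x)$ at node $k+1$.
Define
\begin{align*}
\Phi_{ij}(x)=\tau_j^{-1}\big(c^i(x)_{k+j}\big).
\end{align*}
This is a permutation by the MDS property, and it fixes $e$ because $c^i(e)=o$.

Let $i'\in[m]\setminus\{i\}$ and $x\equiv_{i'}x'$.
The codewords $c^i(x)$ and $c^i(x')$ agree at node $i'$.
Their helper symbols for the repair of $i'$ agree on the $k-1$ nodes $([k]\setminus\{i,i'\})\cup\{k+1\}$.
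By (b) and \eqref{eq:transport}, $\Phi_{ij}(x)\equiv_{i'}\Phi_{ij}(x')$, which is the alignment condition.

Finally, (a) with $A=[k]\setminus\{i\}$ says that $x\mapsto\big(f_{i,k+j}(\tau_j(\Phi_{ij}(x)))\big)_{j\in[r]}$ is a bijection from $\Sigma$ onto $\Gamma^r$.
In particular, each $f_{i,k+j}\circ\tau_j$ is onto $\Gamma$, and by \eqref{eq:transport} it identifies $\Sigma/K_i$ with $\Gamma$.
This is the separation condition.

\subsection{Proof of Lemma \ref{lem:connected}}\label{app:connected}
For $J\subseteq[m]$, let $K^J$ be the normal subloop of the congruence generated by those of $K_i$, $i\in J$, with $K^{\emptyset}=\{e\}$.
Take $i\in[m]\setminus J$ and consider the map
\begin{align*}
\Sigma\to(\Sigma/K^{J\cup\{i\}})^r,\qquad x\mapsto\big(\Phi_{ij}(x)\bmod K^{J\cup\{i\}}\big)_{j\in[r]}.
\end{align*}
By the separation condition, it is onto and all its fibers have the same size.
By the alignment condition, every fiber is a union of classes of $K^J$.
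Hence $|\Sigma/K^{J\cup\{i\}}|^r$ divides $|\Sigma/K^J|$.
By induction, $\len(\Sigma/K^J)\leq\ell/r^{|J|}$.
If $|J|>\log_r\ell$, this nonnegative integer is zero, and so $K^J=\Sigma$.
A function as in the lemma is constant on the classes of $K^J$, and it is therefore constant.

\subsection{Proof of Lemma \ref{lem:core}}\label{app:core}

{\bf Step 1} (A quotient of maximal slope):
For a normal subloop $N\neq\Sigma$, call
\begin{align*}
\frac{\sum_{i\in S}\len(\Sigma/NK_i)}{\len(\Sigma/N)}
\end{align*}
the \emph{slope} of $\Sigma/N$, and let $\mu$ be the largest slope.
Taking $N=\{e\}$ shows that
\begin{align}
\mu\geq\frac{|S|}{r}>\log_r\ell. \label{eq:mu}
\end{align}
Among the normal subloops that attain $\mu$, choose one, $N$, with the most elements.
Let $Y=\Sigma/N$, let $\pi:\Sigma\to Y$ be the projection, and put $Y_i=\pi(K_i)$.
Then $Y/Y_i\cong\Sigma/NK_i$, so that
\begin{align}
\sum_{i\in S}\len(Y/Y_i)=\mu\len(Y). \label{eq:slopeY}
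\end{align}

Every normal subloop $Z\neq\{e\}$ of $Y$ satisfies
\begin{align}
\sum_{i\in S}\len\big(Z/(Z\cap Y_i)\big)\geq\mu\len(Z),\quad\mbox{with equality only if }Z=Y. \label{eq:stable}
\end{align}
For $Z=Y$, this is \eqref{eq:slopeY}.
Otherwise, the choice of $N$ gives $\sum_{i\in S}\len(Y/ZY_i)<\mu\len(Y/Z)$.
Subtract this from \eqref{eq:slopeY} and use $ZY_i/Y_i\cong Z/(Z\cap Y_i)$.

{\bf Step 2} (Absorbing maps are trivial):
Call a map from $\Sigma$ or $\Sigma^2$ to $Y$ \emph{compatible} if, for every $i\in S$, arguments that are congruent modulo $K_i$ give values that are congruent modulo $Y_i$.
Constants and $\pi$ are compatible, and so are pointwise products and quotients of compatible maps.
Call $F:\Sigma\to Y$ \emph{admissible} if it is compatible and $F(e)=e$.

For $I\subseteq S$, let $Y_I=\bigcap_{i\in I}Y_i$, with $Y_\emptyset=Y$.
Choose $I$ maximal under inclusion such that some nonconstant admissible map takes all its values in $Y_I$.
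Such an $I$ exists, because $\pi$ is a nonconstant admissible map.
Since $Y_I\neq\{e\}$, we may put $Z=Y_I$ in \eqref{eq:stable}.
The terms with $i\in I$ vanish, and each of the others is at most $\len(Y_I)$.
Together with \eqref{eq:mu}, this gives
\begin{align}
|S\setminus I|\geq\mu>\log_r\ell. \label{eq:many}
\end{align}

We claim that every compatible map $P:\Sigma^2\to Y_I$ has the following property:
\begin{align}
\mbox{if }P(x,e)=P(e,y)=e\mbox{ for all }x,y,\mbox{ then }P(x,y)=e\mbox{ for all }x,y. \label{eq:absorb}
\end{align}
To see this, let $i\in S\setminus I$ and $y\equiv y'\pmod{K_i}$.
The map $x\mapsto P(x,y)/P(x,y')$ is admissible, and its values lie in $Y_I\cap Y_i$.
By the maximality of $I$, it is constantly $e$.
Hence, for fixed $x$, the function $P(x,\cdot)$ is constant on the classes of $K_i$ for all $i\in S\setminus I$.
By \eqref{eq:many} and Lemma \ref{lem:connected}, it is constant, and so $P(x,y)=P(x,e)=e$.

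{\bf Step 3} (Admissible maps are homomorphisms):
Let $F:\Sigma\to Y_I$ be any admissible map.
Applying \eqref{eq:absorb} to
\begin{align*}
P(x,y)=F(xy)/\big(F(x)F(y)\big)
\end{align*}
shows that $F$ is a homomorphism.
Next, fix $z\in Y$, abbreviate $\alpha=F(x)$ and $\beta=\pi(y)$, and consider the four functions of $(x,y)$ given by
\begin{align*}
(\alpha\beta)/(\beta\alpha),\quad \big((\alpha\beta)z\big)/\big(\alpha(\beta z)\big),\quad \big((\beta\alpha)z\big)/\big(\beta(\alpha z)\big),\quad \big((\beta z)\alpha\big)/\big(\beta(z\alpha)\big).
\end{align*}
Each is compatible and equals $e$ when $\alpha=e$ or $\beta=e$.
Since $\alpha\equiv e\pmod{Y_I}$, each also takes its values in $Y_I$.
By \eqref{eq:absorb}, all four are constantly $e$.
As $\beta$ and $z$ range over $Y$, the image $Z=F(\Sigma)$ is a subgroup of the center of $Y$.
In particular, $Z$ is normal.

Suppose that $F$ is nonconstant, and let $N'$ be its kernel, so that $Z\cong\Sigma/N'$.
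Admissibility gives $F(K_i)\subseteq Z\cap Y_i$.
Therefore,
\begin{align*}
\sum_{i\in S}\len\big(Z/(Z\cap Y_i)\big)\leq\sum_{i\in S}\len\big(Z/F(K_i)\big)=\sum_{i\in S}\len(\Sigma/N'K_i)\leq\mu\len(Z),
\end{align*}
where the last inequality holds because $\mu$ is the largest slope.
By \eqref{eq:stable}, $Z=Y$.

A nonconstant $F$ exists by the choice of $I$.
Hence $Y_I=Y$, and $Y$ is an abelian group.
The preceding argument then covers all admissible maps: \emph{every admissible map $\Sigma\to Y$ is a homomorphism, and it is either constant or onto}.

{\bf Step 4} (The subspace $U$):
Let $p$ be a prime that divides $|Y|$.
The map $x\mapsto\pi(x)^p$ is admissible and is not onto, so it is constant.
Thus $Y$ is a vector space over $\F_p$.
Let
\begin{align*}
U=\{\xi\circ\pi\ :\ \xi:Y\to\F_p\mbox{ linear}\}.
\end{align*}
For $a\in\mathcal{A}_S$, the map $\pi\circ a$ is admissible and hence is a homomorphism.
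So $U\subseteq T_{S,p}$.
Moreover, $\dim U=\len(Y)\geq1$.
Finally, $\xi\circ\pi\in H_{i,p}$ exactly when $\xi$ vanishes on $Y_i$, so that $\dim(U\cap H_{i,p})=\len(Y/Y_i)$.
Lemma \ref{lem:core} now follows from \eqref{eq:slopeY} and \eqref{eq:mu}.

\subsection{Proof of Lemma \ref{lem:rank}}\label{app:rank}
For $0\leq s\leq t$, let $E_s$ be the space of linear maps $a:U\to U$ with $a(H_i)\subseteq H_i$ for all $i\leq s$.
For a subspace $W\subseteq U$, let
\begin{align*}
\rho_s(W)=\dim\{a|_W\ :\ a\in E_s\}.
\end{align*}
In coordinates, $\rho_s(W)=\rank((\mathbf{I}_u\otimes\mathbf{G})\mathbf{V}_s)$, where the rows of $\mathbf{G}$ span $W$ and the columns of $\mathbf{V}_s$ are the vectorized elements of a basis of $E_s$.
This is the rank function of \cite{Yang:14}.
It is submodular:
\begin{align}
\rho_s(W+W')+\rho_s(W\cap W')\leq\rho_s(W)+\rho_s(W'). \label{eq:sub}
\end{align}
Indeed, $\rho_s(W)$ is the codimension in $E_s$ of the annihilator of $W$.
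The annihilator of $W+W'$ is the intersection of the annihilators of $W$ and $W'$, and that of $W\cap W'$ contains their sum.

We first show that, for $s\geq 1$,
\begin{align}
\rho_{s-1}(W)\geq\rho_s(W)+(r-1)\rho_s(W\cap H_s). \label{eq:step}
\end{align}
Put $W'=W\cap H_s$.
If $a_1,\cdots,a_r\in E_s$, then $\sum_j\phi_{sj}a_j\in E_{s-1}$.
Each $a_j$ maps $W'$ into $H_s$, so by the injectivity hypothesis this sum vanishes on $W'$ only if every $a_j$ does.
Hence $\rho_{s-1}(W')\geq r\rho_s(W')$.
Furthermore, $\rho_s(W)-\rho_s(W')$ is the dimension of the space of restrictions to $W$ of those maps in $E_s$ that vanish on $W'$.
Since $E_s\subseteq E_{s-1}$, it is at most $\rho_{s-1}(W)-\rho_{s-1}(W')$.
Adding the two inequalities gives \eqref{eq:step}.

We now define, for each $s$, a chain of subspaces $(W^s_d)_{d\in\mathbb{Z}}$ that is nonincreasing in $d$.
Let $W^0_d=U$ for $d\leq0$ and $W^0_d=\{0\}$ for $d\geq1$, and put
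\begin{align*}
W^{s}_d=W^{s-1}_d+\big(W^{s-1}_{d-1}\cap H_s\big).
\end{align*}
Then $W^s_d=U$ for $d\leq 0$ and $W^s_d=\{0\}$ for $d>s$.
The two summands intersect in $W^{s-1}_d\cap H_s$, so
\begin{align*}
\dim W^s_d=\dim W^{s-1}_d+\dim\big(W^{s-1}_{d-1}\cap H_s\big)-\dim\big(W^{s-1}_d\cap H_s\big).
\end{align*}
Summing over $d\geq1$ and over $s$, we obtain
\begin{align}
\sum_{d\geq1}\dim W^t_d=\sum_{i=1}^t\dim H_i. \label{eq:degree}
\end{align}

Consider the convergent sums $\Psi_s=\sum_{d\in\mathbb{Z}}r^d\rho_s(W^s_d)$.
They satisfy
\begin{subequations}
\begin{align}
\Psi_s&\leq\sum_{d}r^d\Big(\rho_s(W^{s-1}_d)+\rho_s(W^{s-1}_{d-1}\cap H_s)-\rho_s(W^{s-1}_d\cap H_s)\Big)\label{eq:psi1}\\
&=\sum_dr^d\Big(\rho_s(W^{s-1}_d)+(r-1)\rho_s(W^{s-1}_d\cap H_s)\Big)\label{eq:psi2}\\
&\leq\Psi_{s-1},\label{eq:psi3}
\end{align}
\end{subequations}
where \eqref{eq:psi1} uses \eqref{eq:sub}, \eqref{eq:psi2} shifts the index of the middle term, and \eqref{eq:psi3} uses \eqref{eq:step}.

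We have $\Psi_0=u^2\sum_{d\leq0}r^d$.
Let $D$ be the largest index with $W^t_D\neq\{0\}$.
Since $E_t$ contains the identity, $\rho_t(W^t_d)\geq1$ for all $d\leq D$, and so $\Psi_t\geq r^D\sum_{d\leq0}r^d$.
Therefore $r^D\leq u^2$.
By \eqref{eq:degree}, $\sum_i\dim H_i\leq uD\leq2u\log_ru$, which proves Lemma \ref{lem:rank}.

\section{A Two-Parity Example}\label{app:example}
The following example shows how linearity arises in Lemma \ref{lem:core}, and that the threshold in that lemma cannot be lowered.
Let $r=2$, let $p$ be an odd prime, and let $\Sigma=\F_p^2$ under addition.
Then $\ell=2$ and $r\log_r\ell=2$.
Let $K_1$, $K_2$, and $K_3$ be the kernels of the linear forms $x_1$, $x_2$, and $x_1+x_2$.
For each $i$, let $\Phi_{i1}$ be the identity, and let $\Phi_{i2}$ be the linear map that acts as $1$ and $-1$ on the two lines other than $K_i$.
The conditions of Lemma \ref{lem:reduction} hold with $m=3$.

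For $S=\{1,2\}$, the set $\mathcal{A}_S$ consists of all maps
\begin{align*}
(x_1,x_2)\mapsto\big(a_1(x_1),a_2(x_2)\big),\qquad a_1(0)=a_2(0)=0.
\end{align*}
It contains $(x_1,x_2)\mapsto(x_1^2,0)$ and $(x_1,x_2)\mapsto(0,x_2^2)$, and so $T_{S,p}=\{0\}$.
Thus the conclusion of Lemma \ref{lem:core} fails when $|S|=r\log_r\ell$.

For $S=\{1,2,3\}$, there must in addition be a function $a_3$ with $a_1(x_1)+a_2(x_2)=a_3(x_1+x_2)$.
Setting $x_1=0$ or $x_2=0$ gives $a_1=a_2=a_3$, so this function is additive.
Hence $T_{S,p}$ consists of all linear forms, and $U=T_{S,p}$ satisfies the inequality of Lemma \ref{lem:core} with equality.

\end{document}
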